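\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Pp}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dimH}{\operatorname{dim}_{\mathrm H}}
\newcommand{\diam}{\operatorname{diam}}

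\title{A Telescoping Proof of Frame Measure Rigidity for Homogeneous Self-Similar Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be the equal-weight self-similar measure of $N\ge2$ distinct
homotheties of $\R^d$ with common ratio $0<\rho<1$. W.-J. Wang showed that
a frame measure for $\mu$ can exist only when the coding map is injective
on a set of full measure, all fiber entropies are zero, and $\mu$ has exact
dimension $\log N/(-\log\rho)$. We give a short proof of this theorem.
If two first-level components of $\mu$ had a common part, the densities of
all its rescaled copies would be square summable in $L^2(\mu)$, by a
telescoping inequality. A frame measure, however, makes each level
contribute at least a fixed positive amount to that sum. Essential
injectivity thus follows without entropy or ergodic theory. We also obtain
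the dimension directly from Birkhoff's theorem, in place of the Feng--Hu
dimension theorem used in earlier proofs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a Borel probability measure $\mu$ on $\R^d$ with compact support.
We denote the norm of $L^2(\mu)$ by $\norm{\cdot}$ and put
\[
  \wh{f\mu}(\xi):=\int f(x)e^{-2\pi i\xi\cdot x}\dd\mu(x),
  \qquad f\in L^2(\mu),\quad \xi\in\R^d.
\]
Following Dutkay, Han and Weber~\cite{DHW}, we say that a positive Borel
measure $\Gamma$ is a \emph{frame measure} for $\mu$, with bounds
$0<A\le B<\infty$, when
\begin{equation}\label{eq:frame}
  A\norm{f}^2\le\int_{\R^d}\abs{\wh{f\mu}(\xi)}^2\dd\Gamma(\xi)
  \le B\norm{f}^2,\qquad \forall f\in L^2(\mu).
\end{equation}
Fourier frames, and among them orthonormal bases of exponentials,
correspond to counting measures $\Gamma$.

\medskip

A measure satisfying \eqref{eq:frame} has to be evenly distributed.
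Lai~\cite{Lai} proved that an absolutely continuous measure with a Fourier
frame has a density bounded above and below on the set where it is
positive. Dutkay and Lai~\cite{DL} compared a measure with its translates,
and deduced that a non-overlapping self-affine measure with a frame measure
has equal weights. For self-affine measures with an orthonormal basis of
exponentials, Deng and Chen~\cite{DC} obtained both equal weights and
mutual singularity of the first-level components, with no separation
hypothesis. For equal weights, mutual singularity is now known to follow
from \eqref{eq:frame} alone. This is due to Z.~Wang and Tang~\cite{WT1} on
the line, to W.-J.~Wang~\cite{Wang} for homotheties of $\R^d$, and to
Z.~Wang and Tang~\cite{WT2} for a general common linear part. Our purpose
is to simplify the proof.

\medskip

Let $N\ge2$, $0<\rho<1$ and $\D:=\{0,\ldots,N-1\}$. Given distinct vectors
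$b_a\in\R^d$, $a\in\D$, put $S_a(x):=\rho x+b_a$. By
Hutchinson~\cite{Hut}, exactly one nonempty compact set $K$ and one Borel
probability measure $\mu$ on $K$ satisfy
\begin{equation}\label{eq:invariance}
  K=\bigcup_{a\in\D}S_a(K),\qquad
  \mu=\frac1N\sum_{a\in\D}(S_a)_\#\mu,
\end{equation}
where $\#$ indicates pushforward. If $\Pp$ is the uniform Bernoulli measure
on $\Omega:=\D^\N$, then $K=\pi(\Omega)$ and $\mu=\pi_\#\Pp$ for the coding
map
\[
  \pi(\omega):=\sum_{j=1}^\infty\rho^{j-1}b_{\omega_j}.
\]
The \emph{conditional coding measures} $\Pp_x$ form the probability kernel
determined, up to a $\mu$-null set of points $x$, by
\begin{equation}\label{eq:disintegration}
  \Pp(G\cap\pi^{-1}(E))=\int_E\Pp_x(G)\dd\mu(x)
\end{equation}
for Borel sets $G\subset\Omega$ and $E\subset K$. Writing $[u]$ for the set
of sequences that begin with the word $u$, the \emph{level-$n$ fiber
entropy} is
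\[
  R_n:=-\int_K\sum_{u\in\D^n}\Pp_x([u])\log\Pp_x([u])\dd\mu(x),
  \qquad 0\log0:=0.
\]
Finally, $\dimH\mu$ is the infimum of $\dimH E$ over Borel sets $E$ of full
measure, and $\mu$ is \emph{exact dimensional} if
$\log\mu(B(x,r))/\log r$ converges to a constant $\mu$-almost everywhere as
$r\downarrow0$. All balls $B(x,r)$ are closed.

\begin{theorem}[{W.-J. Wang \cite[Theorem~1.1]{Wang}}]\label{thm:main}
Suppose that the measure $\mu$ in \eqref{eq:invariance} has a frame
measure. Then:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The map $\pi$ restricts to a Borel bijection $\Omega_0\to K_0$
between Borel sets $\Omega_0\subset\Omega$ and $K_0\subset K$ with
$\Pp(\Omega_0)=\mu(K_0)=1$. Equivalently, $\mu$-almost every $\Pp_x$ is a
Dirac mass.
\item $R_n=0$ for all $n\ge1$.
\item $\mu$ is exact dimensional and
$\dimH\mu=\frac{\log N}{-\log\rho}\le d$.
\end{enumerate}
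\end{theorem}

The inequality in (iii) can be read as a nonexistence statement.

\begin{corollary}[\cite{Wang}]
When $N\rho^d>1$, there is no frame measure for $\mu$.
\end{corollary}

The earlier proofs begin by showing that the collision probabilities
$c_n(x)=\sum_{u\in\D^n}\Pp_x([u])^2$ have integrals bounded away from zero.
A second, dynamical stage then turns this bound into injectivity.
In~\cite{Wang}, that stage passes through atoms of the fiber measures, a
Bayes formula, ergodicity of the shift and a stationarity argument. The
shorter route of \cite{WT1,WT2} uses a chain rule for Radon--Nikodym
derivatives, a product formula along orbits and Birkhoff's theorem to show
that $R_1>0$ implies $\int c_n\dd\mu\to0$. Both \cite{Wang} and \cite{WT2}
take (iii) from the projection-entropy theorem of Feng and
Hu~\cite[Theorem~2.8]{FH}.

We remove the second stage by choosing different test functions. We apply
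the frame inequality to copies of the \emph{overlap} of two first-level
components. If that overlap has mass $m$, the result is a lower bound for
the decrements of $c_n$:
\[
  \int(c_n-c_{n+1})\dd\mu\ge\kappa m^2,\qquad n\ge0,
\]
with $\kappa>0$ independent of $n$. The left-hand sides add up to at most
$1$, so $m=0$. Parts (i) and (ii) follow at once by reading off the digits.
For (iii), we replace the Feng--Hu theorem by a one-step recursion for the
weighted mass of a ball. Only textbook results are quoted in the proof.

\begin{remark}
The two auxiliary lemmas below are known, and we include their short
proofs. The comparison of translates in Lemma~\ref{lem:translation} goes
back to Dutkay and Lai~\cite[Theorem~2.2]{DL}, and the idea of summing it
over a whole level is taken from \cite[Lemma~3.3]{WT1} and
\cite[Proposition~3.2]{Wang}. Lemma~\ref{lem:extreme} is a weak form of
\cite[Proposition~3.9]{DL} and \cite[Lemma~5.1]{Wang}, and we combine it
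with the Cauchy--Schwarz inequality as in~\cite{Wang}. Our contributions are
the test functions and the telescoping sum in
Proposition~\ref{prop:singular}, and the direct proof of
Proposition~\ref{prop:dimension}.
\end{remark}

Section~\ref{sec:prelim} introduces the cylinder measures and the
comparison of translates. Section~\ref{sec:singular} shows that the
first-level components are mutually singular, in all dimensions at once.
Section~\ref{sec:rigidity} derives Theorem~\ref{thm:main} from this fact,
and Section~\ref{sec:remarks} comments on the scope of the argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and Cylinder Measures}

The left shift on $\Omega$ is denoted by $\sigma$; it preserves $\Pp$. For
$u\in\D^n$, $n\ge0$, let $S_u:=S_{u_1}\circ\cdots\circ S_{u_n}$, the empty
word $\varnothing$ giving the identity. Then
\begin{equation}\label{eq:words}
  S_u(x)=\rho^nx+S_u(0),\qquad
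  \pi(u\tau)=S_u(\pi(\tau))\quad(\tau\in\Omega).
\end{equation}
The \emph{cylinder measure} of $u$ is
\[
  \mu_u:=\pi_\#(\Pp|_{[u]})=N^{-n}(S_u)_\#\mu,
\]
where the second equality comes from \eqref{eq:words} and the product
structure of $\Pp$. Clearly $\mu_u\le\mu$ and $\mu_u=\sum_{i\in\D}\mu_{ui}$.
Hence $\mu_u$ has a Borel density $p_u:\R^d\to[0,1]$ with respect to $\mu$,
and
\begin{equation}\label{eq:additive}
  p_\varnothing=1,\qquad p_u=\sum_{i\in\D}p_{ui}\qquad\mu\text{-a.e.}
\end{equation}
By \eqref{eq:disintegration}, $p_u(x)=\Pp_x([u])$ for $\mu$-almost every
$x$.

\subsection{Comparison of Translates}

The frame hypothesis enters only through the next lemma.

\begin{lemma}\label{lem:translation}
Assume \eqref{eq:frame}. If $f,g\in L^2(\mu)$ and the measure $f\mu$ is a
translate of $g\mu$, then $\norm{f}^2\ge\frac AB\norm{g}^2$.
\end{lemma}

\begin{proof}
Translation does not change the modulus of a Fourier transform, so
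\[
  A\norm{g}^2\le\int\abs{\wh{g\mu}}^2\dd\Gamma
  =\int\abs{\wh{f\mu}}^2\dd\Gamma\le B\norm{f}^2.\qedhere
\]
\end{proof}

\section{Collision Decrements and Mutual Singularity}\label{sec:singular}

We first bound the mass of one extreme cylinder at each level, and then use
that cylinder to estimate every copy of an overlap.

\subsection{An extreme branch}

Relabel the digits so that $b_0$ has the largest Euclidean norm among the
$b_a$. Let $0^n$ be the word of $n$ zeros, and put
$I_n:=S_{0^n}(K)=\pi([0^n])$.

\begin{lemma}\label{lem:extreme}
There is a constant $C$ such that $\mu(I_n)\le CN^{-n}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Put $\gamma_a:=b_0\cdot(b_0-b_a)$. Then $\gamma_0=0$, while
$\gamma_a\ge\frac12\abs{b_0-b_a}^2>0$ for $a\ne0$ because
$\abs{b_a}\le\abs{b_0}$. The function
$L(x):=\abs{b_0}^2/(1-\rho)-b_0\cdot x$ satisfies
\[
  L(\pi(\omega))=\sum_{j\ge1}\rho^{j-1}\gamma_{\omega_j}.
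\]
Let $\gamma:=\min_{a\ne0}\gamma_a$, and choose $k\ge1$ with
$\rho^k\max_a\gamma_a<(1-\rho)\gamma$. For $n>k$, the series shows that
$L<\rho^{n-k}\gamma$ on $I_n$. It also shows that
$L(\pi(\omega))\ge\rho^{n-k}\gamma$ whenever $\omega\notin[0^{n-k}]$.
Thus $\pi^{-1}(I_n)\subset[0^{n-k}]$ and $\mu(I_n)\le N^{k-n}$. The last
bound is trivial for $n\le k$, so $C=N^k$ works.
\end{proof}

\subsection{The telescoping argument}

\begin{proposition}\label{prop:singular}
If $\mu$ has a frame measure, then
\begin{equation}\label{eq:singular}
  p_ap_{a'}=0\quad\mu\text{-a.e.}\qquad\text{for all distinct }a,a'\in\D.
\end{equation}
\end{proposition}

\begin{proof}
Fix $a\ne a'$, and let $m$ be the total mass of $\nu:=p_ap_{a'}\mu$. We have
$\nu\le\mu_a$ and $\nu\le\mu_{a'}$. For $u\in\D^n$, the measure
$N^{-n}(S_u)_\#\nu$ is therefore dominated by both $\mu_{ua}$ and
$\mu_{ua'}$, so
\[
  N^{-n}(S_u)_\#\nu=f_u\mu
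  \qquad\text{with}\qquad 0\le f_u\le\min\{p_{ua},p_{ua'}\}.
\]
Squaring \eqref{eq:additive}, we get
\[
  f_u^2\le p_{ua}p_{ua'}\le p_u^2-\sum_{i\in\D}p_{ui}^2
  \qquad\mu\text{-a.e.}
\]
Put $c_n:=\sum_{u\in\D^n}p_u^2$. Since $c_0=1$ and $c_n\ge0$, it follows
that
\begin{equation}\label{eq:telescoping}
  \sum_{n\ge0}\sum_{u\in\D^n}\norm{f_u}^2
  \le\sum_{n\ge0}\int(c_n-c_{n+1})\dd\mu\le1.
\end{equation}

On the other hand, $f_{0^n}\mu$ has mass $mN^{-n}$ and is carried by $I_n$.
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:extreme},
\[
  m^2N^{-2n}\le\mu(I_n)\norm{f_{0^n}}^2\le CN^{-n}\norm{f_{0^n}}^2.
\]
By \eqref{eq:words}, the $N^n$ measures $f_u\mu$, $u\in\D^n$, are translates
of $f_{0^n}\mu$. Lemma~\ref{lem:translation} now gives
\[
  \sum_{u\in\D^n}\norm{f_u}^2\ge\frac ABN^n\norm{f_{0^n}}^2
  \ge\frac{Am^2}{BC},\qquad\forall n\ge0.
\]
This is compatible with \eqref{eq:telescoping} only if $m=0$.
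\end{proof}

\section{Dirac Fibers and Exact Dimension}\label{sec:rigidity}

The rest of the proof uses only \eqref{eq:singular}, which we now assume.
Let $E_a$ be the set of $x\in\R^d$ for which $a$ is the smallest digit
maximizing $p_a(x)$. The sets $E_a$ form a Borel partition of $\R^d$, and
\eqref{eq:singular} shows that $p_a=0$ almost everywhere outside $E_a$.
Thus $\mu_a$ is carried by $E_a$, which means that
\begin{equation}\label{eq:first-digit}
  \pi(\omega)\in E_{\omega_1}\qquad\text{for $\Pp$-a.e. }\omega.
\end{equation}

\subsection{Inverting the coding map}\label{subsec:inverse}

\begin{proposition}\label{prop:inverse}
Under \eqref{eq:singular}, both assertions of
Theorem~\ref{thm:main}\textup{(i)} hold.
\end{proposition}

\begin{proof}
Define $T:\R^d\to\R^d$ by $T:=S_a^{-1}$ on $E_a$. Let
$\vartheta:\R^d\to\Omega$ be the Borel map with $\vartheta(x)_j=a$ when
$T^{j-1}(x)\in E_a$. By \eqref{eq:first-digit} and the shift invariance of
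$\Pp$, almost every $\omega$ satisfies
$\pi(\sigma^j\omega)\in E_{\omega_{j+1}}$ for all $j\ge0$. For such
$\omega$, induction gives $T^j(\pi(\omega))=\pi(\sigma^j\omega)$, and hence
$\vartheta(\pi(\omega))=\omega$.

The maps $\pi$ and $\vartheta$ are mutually inverse bijections between the
Borel sets
\[
  \Omega_0:=\{\omega\in\Omega:\vartheta(\pi(\omega))=\omega\},\qquad
  K_0:=\{x\in K:\pi(\vartheta(x))=x\},
\]
and $\mu(K_0)\ge\Pp(\Omega_0)=1$. For Borel sets $G\subset\Omega$ and
$E\subset K$,
\[
  \Pp(G\cap\pi^{-1}(E))
  =\int_{\pi^{-1}(E)}\1_G(\vartheta(\pi(\omega)))\dd\Pp(\omega)
  =\int_E\delta_{\vartheta(x)}(G)\dd\mu(x).
\]
Comparison with \eqref{eq:disintegration} gives
$\Pp_x=\delta_{\vartheta(x)}$ for $\mu$-almost every $x$.
\end{proof}

\begin{remark}
The two assertions in (i) are equivalent even without a frame measure. If
$\pi$ is injective on a Borel set $\Omega_0$ of full measure, then almost
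every $\Pp_x$ is carried by $\Omega_0\cap\pi^{-1}(\{x\})$, which has at most
one element. Conversely, Dirac fibers imply \eqref{eq:singular}, and
Proposition~\ref{prop:inverse} applies.
\end{remark}

\subsection{The local dimension}

The next statement is a special case of \cite[Theorem~2.8]{FH}, but it has
a short direct proof. We separate the digits by compact sets and control
the exceptional times by the ergodic theorem, a device familiar from the
theory of local entropy (compare~\cite{BK}). We use Birkhoff's theorem for
the Bernoulli shift~\cite{Walters}: if $g$ is a bounded Borel function on
$\Omega$, then $\frac1n\sum_{j<n}g\circ\sigma^j\to\int g\dd\Pp$ almost
everywhere.

\begin{proposition}\label{prop:dimension}
Under \eqref{eq:singular}, for $\mu$-almost every $x$,
\[
  \lim_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r}
  =s:=\frac{\log N}{-\log\rho}.
\]
\end{proposition}

\begin{proof}
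Since $\mu(B(x,r))$ is monotone in $r$, the upper and lower limits can be
computed along any sequence $r=\delta\rho^n$ with $\delta>0$. The ball
$B(\pi(\omega),\rho^n\diam K)$ contains $\pi([\omega_1\cdots\omega_n])$ and
so has mass at least $N^{-n}$. Hence the upper limit is at most $s$ at every
point of $K$.

For the lower limit, fix $0<\eps<1$. By inner regularity, there are compact
sets $F_a\subset E_a$ with $\sum_a\mu_a(F_a)>1-\eps$. They are disjoint, so
for some $\delta>0$ no ball of radius $\delta$ meets two of them. Put
$r_n:=\delta\rho^n$ and
\[
  \varphi(\omega):=
  \begin{cases}
    1,&\pi(\omega)\in F_{\omega_1},\\
    \eps,&\text{otherwise},
  \end{cases}
  \qquad
  \Phi_n:=\prod_{j=0}^{n-1}\varphi\circ\sigma^j,\qquad \Phi_0:=1.
\]
As $\Pp(\varphi=\eps)<\eps$, Birkhoff's theorem gives
\begin{equation}\label{eq:birkhoff}
  \lim_{n\to\infty}\frac1n\log\Phi_n=\int\log\varphi\dd\Pp
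  \ge\eps\log\eps\qquad\Pp\text{-a.e.}
\end{equation}

We claim that, with $\theta:=N^{-1}+\eps$,
\begin{equation}\label{eq:weighted}
  \int_{\pi^{-1}(B(y,r_n))}\Phi_n\dd\Pp\le\theta^n,
  \qquad\forall y\in\R^d,\ n\ge0.
\end{equation}
This is clear for $n=0$. Assume it for $n-1$, and write $\omega=a\tau$.
Then $\Phi_n(\omega)=\varphi(\omega)\Phi_{n-1}(\tau)$, and
$\pi(\omega)\in B(y,r_n)$ exactly when
$\pi(\tau)\in B(S_a^{-1}(y),r_{n-1})$. So each cylinder $[a]$ contributes
at most $N^{-1}\theta^{n-1}$ to the integral, and at most
$\eps N^{-1}\theta^{n-1}$ if $B(y,r_n)$ misses $F_a$. The ball meets at most
one $F_a$, so the total is at most $(N^{-1}+\eps)\theta^{n-1}$, as claimed.

Integrating \eqref{eq:weighted} against $\mathrm d\mu(y)$ and using Fubini's
theorem, we obtain
\[
  \int_\Omega\Phi_n(\omega)\,\mu(B(\pi(\omega),r_n))\dd\Pp(\omega)
  \le\theta^n.
\]
By Markov's inequality and the Borel--Cantelli lemma, for almost every
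$\omega$ the integrand is at most $n^2\theta^n$ for all large $n$. Together
with \eqref{eq:birkhoff}, this shows that for $\mu$-almost every $x$,
\[
  \liminf_{n\to\infty}\frac{\log\mu(B(x,r_n))}{\log r_n}
  \ge\frac{-\log(N^{-1}+\eps)+\eps\log\eps}{-\log\rho}.
\]
Letting $\eps\to0$ along a sequence, we conclude that the lower limit is at
least $s$ almost everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Proposition~\ref{prop:singular} supplies \eqref{eq:singular}, so (i) follows
from Proposition~\ref{prop:inverse}. A Dirac mass gives each cylinder
measure $0$ or $1$, which proves (ii). By Proposition~\ref{prop:dimension},
$\mu$ is exact dimensional with local dimension $s$. A Borel set of
positive measure, at all points of which the local dimension equals $s$,
has Hausdorff dimension $s$ \cite[Proposition~2.3]{Fal}. Every Borel set of
full measure contains such a set of full measure. Hence $\dimH\mu=s$, and
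$s\le\dimH\R^d=d$. This proves (iii).
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

The same argument shortens the proof of the self-affine theorem of Z.~Wang
and Tang~\cite[Theorem~1.1]{WT2}. Let $S_a(x)=Qx+b_a$, where $Q$ is an
invertible matrix of spectral radius less than $1$, so that
$\pi(\omega)=\sum_jQ^{j-1}b_{\omega_j}$. The maps of a given level are still
invertible and differ by translations. The proofs of
Propositions~\ref{prop:singular} and~\ref{prop:inverse} therefore carry
over, provided that for each $n$ some word $w\in\D^n$ satisfies
$\mu(S_w(K))\le CN^{-n}$ and can take the place of $0^n$.

Such words come from a generic direction, as in
\cite[Lemmas~3.1 and~3.2]{WT2}. For $z\ne0$, the set of $\ell$ in the unit
ball with $\abs{\ell\cdot Q^{-i}z}\le\diam K$ has volume
$O(\abs{Q^{-i}z}^{-1})$, which is summable in $i$. By the Borel--Cantelli
lemma, there are $\ell$ with $\abs\ell\le1$ and $k\ge1$ such that
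\[
  \abs{\ell\cdot Q^{-i}(b_a-b_{a'})}>\diam K,
  \qquad\forall i>k,\ a\ne a'.
\]
For $1\le j\le n$, let $w_j$ be a digit $a$ minimizing
$\ell\cdot Q^{j-1-n}b_a$. If $\pi(\omega)=S_w(y)$ with $y\in K$, then
\[
  \sum_{j=1}^n\ell\cdot Q^{j-1-n}(b_{\omega_j}-b_{w_j})
  =\ell\cdot\bigl(y-\pi(\sigma^n\omega)\bigr)\le\diam K.
\]
All terms on the left are nonnegative, so $\omega_j=w_j$ for $j\le n-k$.
Thus $\mu(S_w(K))\le N^{k-n}$, and parts (i) and (ii) of
Theorem~\ref{thm:main} hold for these systems as well.

\medskip

Equal weights are used in Proposition~\ref{prop:singular} to make the lower
bound the same at every level. With unequal weights the corresponding bound
can decay geometrically in $n$, and then it does not contradict
\eqref{eq:telescoping}. The question in \cite[Section~6]{Wang}, whether a
frame measure forces equal weights in the presence of overlaps, is not
answered here.

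\end{document}
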